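\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Rot}{\mathbf{Rot}}
\newcommand{\Zak}{\mathcal{Z}}
\newcommand{\Op}{\mathfrak{Op}_{\lambda}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\uk}{\underline{k}}
\newcommand{\order}{\mathcal{O}}
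\newcommand{\Leq}{L^2_{\mathrm{eq}}}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}

\title{Symbol and Frequency Bands of the Maxwell Operator\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Nittis and Lein proved that the Maxwell operator of a slowly modulated
photonic crystal is a pseudodifferential operator, and that the periodic operator
has exactly $4$ ground state bands with linear dispersion near $k=0$. We give short
proofs of both theorems under the original hypotheses. The symbol is obtained from
the Leibniz rule. The band picture is obtained from one comparison of quadratic
forms between crystal and vacuum, followed by one operator identity. Neither the
Helmholtz decomposition, nor regularized projections, nor a rank computation is
needed, and the error in the dispersion law comes out as $\order(|k|^2)$.
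\end{abstract}

\section{Introduction}

Light of long wavelength does not resolve the cells of a photonic crystal. It should
therefore propagate as in a homogeneous medium, with two polarizations and with
frequencies proportional to the wave number. De Nittis and Lein \cite{DL14a} proved
this for bounded measurable weights. They also showed that a slow modulation of the
crystal leads to a semiclassical pseudodifferential operator ($\Psi$DO). Together,
these two theorems make photonic crystals accessible to the adiabatic methods
developed for Bloch electrons in \cite{PST03}. The purpose of this paper is to prove
them more simply.

Let us fix the setting. Let $\Gamma\subset\R^3$ be a lattice, $\Gamma^*$ its dual,
$\mathbb{B}$ the Brillouin zone and $\T^3=\R^3/\Gamma$.

\begin{assumption}[Photonic crystal]\label{ass:weights}
The weights $\eps,\mu\in L^\infty(\R^3,\mathrm{Mat}_{\C}(3))$ are $\Gamma$-periodic,
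hermitian and uniformly positive definite. Thus $W:=\mathrm{diag}(\eps^{-1},\mu^{-1})$
obeys $v_-\le W\le v_+$ almost everywhere, with constants $0<v_-\le v_+<\infty$.
\end{assumption}

\begin{assumption}[Modulation]\label{ass:modulation}
The functions $\tau_\eps,\tau_\mu\in\mathcal{C}^\infty_{\mathrm b}(\R^3)$ have a positive
lower bound and equal $1$ at the origin.
\end{assumption}

Write $\xi^\times$ for the matrix of $a\mapsto\xi\times a$, and put
\[
 R(\xi):=\begin{pmatrix}0&-\xi^\times\\ \xi^\times&0\end{pmatrix},
 \qquad \Rot:=R(-\ii\nabla_x).
\]
The periodic Maxwell operator is $\M_0:=W\,\Rot$. The perturbed operator $\M_\lambda$
is defined in the same way from the weights $\eps(x)/\tau_\eps(\lambda x)^2$ and
$\mu(x)/\tau_\mu(\lambda x)^2$. The Zak transform $\Zak$ decomposes $\M_0$ into the
operators
\begin{equation}\label{eq:fiber}
 \M_0(k):=W\,\Rot(k)=\M_0(0)+k\cdot\A,
 \qquad \Rot(k):=R(-\ii\nabla_y+k),\quad k\cdot\A:=W R(k),
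\end{equation}
on $\h:=L^2(\T^3,\C^6)$. They have a common domain $\dom$ and are selfadjoint for the
weighted scalar product $\scp{\Phi}{\Psi}_w:=\scp{\Phi}{W^{-1}\Psi}$
(Section~\ref{sec:Zak}). The first result is \cite[Theorem~1.3]{DL14a}; quantization
and symbol classes are recalled in Section~\ref{sec:PsiDO}.

\begin{thm}\label{thm:symbol}
Under Assumptions~\ref{ass:weights} and~\ref{ass:modulation}, the operator
$\M_\lambda^\Zak:=\Zak\M_\lambda\Zak^{-1}$ equals $\Op(\mathcal{M}_\lambda)$ on its whole
domain $\Leq(\R^3,\dom)$, where
\begin{equation}\label{eq:symbol}
 \mathcal{M}_\lambda(r,k)=
 \begin{pmatrix}\tau_\eps^2(r)&0\\0&\tau_\mu^2(r)\end{pmatrix}\M_0(k)
 +\lambda\,W\begin{pmatrix}0&-\ii\,(\tau_\eps\nabla\tau_\eps)^\times(r)\\
 \ii\,(\tau_\mu\nabla\tau_\mu)^\times(r)&0\end{pmatrix}.
\end{equation}
This symbol belongs to the class $AS^1_{1,\mathrm{eq}}(\mathcal{B}(\dom,\h))$.
\end{thm}

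The second result concerns the \emph{frequency bands}. For $k\notin\Gamma^*$, list the
nonzero eigenvalues of $\M_0(k)$ with multiplicity as
\[
 \dots\le\omega_{-2}(k)\le\omega_{-1}(k)<\omega_0(k):=0<\omega_1(k)\le\omega_2(k)\le\dots,
\]
and extend these functions to $\Gamma^*$ by continuity. That this can be done is part
of the claim. A \emph{ground state band} is one that tends to $0$ as $k\to0$ without
vanishing identically near $k=0$. To describe the slopes of such bands, let
\[
 G:=\bigl\{(\nabla\varphi^E,\nabla\varphi^H)\;\big|\;\varphi^E,\varphi^H\in H^1(\T^3)\bigr\},
 \qquad \GS:=\ker\M_0(0)\cap G^{\perp_w}.
\]
We will see that $\dim\GS=6$. With a $\scp{\cdot}{\cdot}_w$-orthonormal basis
$\Psi_1,\dots,\Psi_6$ of $\GS$, set
\begin{equation}\label{eq:matrix}
 k\cdot A:=\bigl(\scp{\Psi_l}{k\cdot\A\,\Psi_j}_w\bigr)_{1\le l,j\le6}.
\end{equation}

\begin{thm}[The band picture]\label{thm:bands}
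Under Assumption~\ref{ass:weights}, the bands are well defined,
$\sigma(\M_0(k))=\{\omega_n(k)\}_{n\in\Z}$ for all $k\in\R^3$, and the following holds.
\begin{enumerate}[(i)]
\item Every $\omega_n$ is continuous and $\Gamma^*$-periodic. It is real analytic away
from band crossings.
\item For real weights, $\omega_n(k)=-\omega_{-n}(-k)$ for all $n$ and $k$.
\item The ground state bands are the four with
$n\in\mathcal{I}_{\mathrm{gs}}:=\{\pm1,\pm2\}$. Moreover:
\begin{enumerate}[(1)]
\item For $n\ne0$ and $k\in\mathbb{B}$, one has $\omega_n(k)=0$ if and only if
$n\in\mathcal{I}_{\mathrm{gs}}$ and $k=0$.
\item For each unit vector $\uk$, the matrix $\uk\cdot A$ has exactly two positive
eigenvalues $c_1(\uk)\le c_2(\uk)$, counted with multiplicity. As $k\to0$, uniformly in
$\uk=k/|k|$,
\[
 \omega_{\pm n}(k)=\pm c_n(\uk)\,|k|+\order(|k|^2),\qquad n=1,2.
\]
\end{enumerate}
\end{enumerate}
\end{thm}

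This is \cite[Theorem~1.4]{DL14a}, where the remainder is stated as $o(|k|)$. Most of
the work in that paper goes into this theorem. The difficulty there is that the
subspace of source-free fields is discontinuous at $k=0$, so it has to be regularized
before perturbation theory applies.

We never restrict to that subspace. The eigenvalues of $\M_0(k)$ in an interval
$(0,t)$ are counted by a quadratic form which ignores the kernel and is monotone in
$W$. This traps each band between two multiples of the corresponding vacuum band, and
the number of ground state bands can be read off. To find their slopes we perturb the
\emph{whole} kernel of $\M_0(0)$. Its infinite dimension does no harm, because $0$ is
isolated in the spectrum.

Section~\ref{sec:Maxwell} contains the basic properties of the Maxwell operator.
Theorem~\ref{thm:bands} is proven in Section~\ref{sec:periodic}, which ends with an
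account of earlier work. Theorem~\ref{thm:symbol} is proven in Section~\ref{sec:PsiDO},
independently of the band picture.

\subsection{Notation and remarks}

The torus carries the normalized Lebesgue measure, $\widehat\Psi(\gamma^*)$ denotes
Fourier coefficients, and $\scp{\cdot}{\cdot}$ is the unweighted scalar product.
Spectral projections are written $1_I(\,\cdot\,)$. We say that $\omega_n$ has a
\emph{crossing} at $k_0$ if some band agrees with $\omega_n$ at $k_0$ but not on any
neighborhood of $k_0$. So Theorem~\ref{thm:bands}~(i) also covers permanently
degenerate bands. The restrictions $n\neq0$ and $k\in\mathbb{B}$ in (iii)~(1) are
implicit in \cite{DL14a}; they are forced by $\omega_0\equiv0$ and by periodicity.

Apart from Fourier analysis and the spectral theorem, we use two textbook facts.

\medskip\noindent
\textbf{Min-max principle} \cite[Theorem~XIII.1]{RS78}. Let $T$ be bounded and
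selfadjoint with $\max\sigma_{\mathrm{ess}}(T)=0$. Let $s_1(T)\ge s_2(T)\ge\dots$ be its
positive eigenvalues with multiplicity, followed by zeros if there are finitely many.
These are the min-max values of $T$. Hence, for two such operators,
\begin{equation}\label{eq:Weyl}
 |s_j(T)-s_j(T')|\le\|T-T'\|.
\end{equation}

\noindent
\textbf{Analyticity of resolvents} \cite[Chapter~VII, \S1]{Kat95}. Let
$M(k)=M(0)+\sum_jk_jB_j$ be selfadjoint, with bounded $B_j$. If
$z\notin\sigma(M(k_0))$, the Neumann series shows that $(M(k)-z)^{-1}$ is norm-analytic
near $k_0$. By contour integration, so is $1_I(M(k))$ for every bounded interval $I$
whose endpoints are not in $\sigma(M(k_0))$. This projection may have infinite rank.

\section{The perturbed Maxwell operator}\label{sec:Maxwell}

The matrix $R(\xi)$ is real, symmetric and traceless. For $\xi\ne0$, its square is
$|\xi|^2$ times the orthogonal projection onto $\xi^\perp\oplus\xi^\perp$. Therefore
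\begin{equation}\label{eq:R}
 \ker R(\xi)=\C\xi\oplus\C\xi,\qquad
 \text{and $+|\xi|$ and $-|\xi|$ are double eigenvalues of $R(\xi)$.}
\end{equation}
As a Fourier multiplier with hermitian symbol, $\Rot$ is selfadjoint on its maximal
domain $\mathfrak{D}=\{\Psi\in L^2(\R^3,\C^6)\mid\Rot\,\Psi\in L^2\}$. Since
\begin{equation}\label{eq:cancel}
 \scp{\Phi}{W\,\Rot\,\Psi}_w=\scp{\Phi}{\Rot\,\Psi},
\end{equation}
the weighted adjoint of $W\,\Rot$ is $W\,\Rot^*=W\,\Rot$. So the Maxwell operator is
selfadjoint on $\mathfrak{D}$ for every bounded, uniformly positive weight, as is well
known \cite{BS87}. The modulation only multiplies it from the left:
\begin{equation}\label{eq:factor}
 \M_\lambda=D(\lambda\hat x)\,\M_0\quad\text{on }\mathfrak{D},
 \qquad D(r):=\mathrm{diag}\bigl(\tau_\eps^2(r),\tau_\mu^2(r)\bigr).
\end{equation}

\section{The periodic Maxwell operator}\label{sec:periodic}

\subsection{The Zak transform}\label{sec:Zak}

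For $\Psi\in\mathcal{C}^\infty_{\mathrm c}(\R^3,\C^6)$ let
\begin{equation}\label{eq:Zak}
 (\Zak\Psi)(k,y):=\sum_{x\in y+\Gamma}\e^{-\ii k\cdot x}\,\Psi(x).
\end{equation}
Up to a constant factor, the Fourier coefficient of $(\Zak\Psi)(k,\cdot)$ at $\gamma^*$
is the Fourier transform of $\Psi$ at $k+\gamma^*$. By Plancherel's theorem, $\Zak$
extends to a multiple of a unitary map from $L^2(\R^3,\C^6)$ onto
\[
 \Leq(\R^3,\h):=\bigl\{F\in L^2_{\mathrm{loc}}(\R^3,\h)\;\big|\;
 F(k-\gamma^*)=\e^{\ii\gamma^*\cdot\hat y}F(k)\text{ for all }\gamma^*\in\Gamma^*\bigr\},
\]
which carries the norm of $L^2(\mathbb{B},\h)$. It turns $W(\hat x)$ into $W(\hat y)$.
It turns $\Rot$ into the family $\Rot(k)$, which multiplies the Fourier coefficient at
$\gamma^*$ by $R(k+\gamma^*)$.

Each $\Rot(k)$ is selfadjoint on its maximal domain $\dom$. This domain does not depend
on $k$, because $\Rot(k)-\Rot(0)=R(k)$ is bounded. We give it the graph norm of
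$\Rot(0)$. Then $\Zak\mathfrak{D}=\Leq(\R^3,\dom)$, and $\Zak\M_0\Zak^{-1}$ acts on this
space as multiplication by $\M_0(k)$. As in \eqref{eq:cancel}, $\M_0(k)$ is selfadjoint
on $\dom$ for $\scp{\cdot}{\cdot}_w$.

Three symmetries can be read off from \eqref{eq:fiber}. With
$\Sigma(\psi^E,\psi^H):=(\psi^E,-\psi^H)$, they are
\begin{align}
 \M_0(k-\gamma^*)&=\e^{\ii\gamma^*\cdot\hat y}\,\M_0(k)\,\e^{-\ii\gamma^*\cdot\hat y},
 \label{eq:equivariance}\\
 \Sigma\,\M_0(k)\,\Sigma&=-\M_0(k),\label{eq:chiral}\\
 \overline{\M_0(k)\Psi}&=-\M_0(-k)\overline{\Psi}\qquad\text{if the weights are real.}
 \label{eq:conjugation}
\end{align}

\subsection{Comparison with the vacuum}

Let $\nu_1(k)\le\nu_2(k)\le\dots$ list the numbers $|k+\gamma^*|$, with each
$\gamma^*\in\Gamma^*$ used twice. The functions $\nu_n$ are $1$-Lipschitz, and
\begin{equation}\label{eq:nu}
 \nu_1(k)=\nu_2(k)=\mathrm{dist}(k,\Gamma^*),\qquad \nu_3(k)>0,\qquad
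 \lim_{n\to\infty}\nu_n(k)=\infty.
\end{equation}
By \eqref{eq:R}, $\Rot(k)$ has an eigenbasis of plane waves, and its positive
eigenvalues are the nonzero $\nu_n(k)$.

\begin{prop}[Two-sided bounds]\label{prop:comparison}
For every $k\in\R^3$, the positive spectrum of $\M_0(k)$ is a sequence of eigenvalues
of finite multiplicity which tends to $\infty$. List them in nondecreasing order, with
multiplicity, as $\omega_1(k),\omega_2(k),\dots$ if $k\notin\Gamma^*$. If
$k\in\Gamma^*$, list them as $\omega_3(k),\omega_4(k),\dots$ and put
$\omega_1(k)=\omega_2(k)=0$. Then
\begin{equation}\label{eq:bounds}
 v_-\,\nu_n(k)\le\omega_n(k)\le v_+\,\nu_n(k)\qquad\text{for all }n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Fix $k$ and $t>0$. Let $E:=1_{(0,t)}(\M_0(k))$, and let $N_W(t)\le\infty$ be its rank.
For $\Psi\in\dom$ with spectral measure $m_\Psi$, consider
\begin{align*}
 q_W(\Psi)&:=\scp{\Rot(k)\Psi}{W\,\Rot(k)\Psi}-t\,\scp{\Psi}{\Rot(k)\Psi}\\
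 &\phantom{:}=\|\M_0(k)\Psi\|_w^2-t\,\scp{\Psi}{\M_0(k)\Psi}_w
 =\int_\R\omega(\omega-t)\,\dd m_\Psi(\omega).
\end{align*}
The integrand is negative precisely on $(0,t)$. So $q_W$ is negative definite on
$\mathrm{ran}\,E\subset\dom$ and nonnegative on $\dom\cap\ker E$. By the latter, $E$ is
injective on every subspace where $q_W$ is negative definite. Hence $N_W(t)$ is the
largest dimension of such a subspace of $\dom$.

The same holds for the constant weights $v_\pm$ in place of $W$. The first line of the
display shows $q_{v_-}\le q_W\le q_{v_+}$ on $\dom$, and so
$N_{v_+}(t)\le N_W(t)\le N_{v_-}(t)$. Explicitly,
\[
 \#\{n\mid 0<v_+\nu_n(k)<t\}\le N_W(t)\le\#\{n\mid 0<v_-\nu_n(k)<t\}.
\]
Thus $N_W(t)$ is finite for all $t$ and tends to $\infty$, which is the first claim.
The same inequalities place the $j$th positive eigenvalue of $\M_0(k)$ between $v_-$
and $v_+$ times the $j$th nonzero term of $(\nu_n(k))_n$. By \eqref{eq:nu}, this is
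\eqref{eq:bounds}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bands}}

For $n\ge1$ take $\omega_n$ from Proposition~\ref{prop:comparison}, and set
$\omega_{-n}:=-\omega_n$ and $\omega_0:=0$. By \eqref{eq:chiral} and
$\ker\M_0(k)=\ker\Rot(k)\ne\{0\}$, these numbers make up the spectrum of $\M_0(k)$.
Off $\Gamma^*$ they are labeled as in the introduction. On $\Gamma^*$ this will follow
from their continuity. It suffices to treat $n\ge1$.

\medskip\noindent
\textbf{(i)} Periodicity follows from \eqref{eq:equivariance}.

To prove continuity at $k_0$, let $m=2$ if $k_0\in\Gamma^*$ and $m=0$ otherwise. Pick
$0<\delta<v_-\nu_{m+1}(k_0)$. By \eqref{eq:bounds}, the bands with $1\le n\le m$ tend
to $0=\omega_n(k_0)$ as $k\to k_0$, while $\omega_{m+1}>\delta$ near $k_0$. For $k$
near $k_0$ we therefore have
\[
 \frac1{\omega_{m+j}(k)-\delta}=s_j\bigl((\M_0(k)-\delta)^{-1}\bigr),\qquad j\ge1.
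\]
The right-hand side is continuous in $k$ by \eqref{eq:Weyl}.

Now suppose $\omega_n$ has no crossing at $k_0$. Then $\omega_n(k_0)>0$, since otherwise
$\omega_n$ would cross $\omega_0$. Choose a bounded open interval $I\ni\omega_n(k_0)$
whose closure contains no other point of $\sigma(\M_0(k_0))$. The bands are continuous
and ordered, and there is no crossing. So for $k$ near $k_0$, the only spectral value
of $\M_0(k)$ in $I$ is $\omega_n(k)$. If $\Psi$ is an eigenvector of $\M_0(k_0)$ to
$\omega_n(k_0)$, then
\[
 \omega_n(k)=\frac{\scp{\M_0(k)\Psi}{1_I(\M_0(k))\Psi}_w}{\scp{\Psi}{1_I(\M_0(k))\Psi}_w}
\]
near $k_0$. This is a quotient of analytic functions with nonzero denominator.

\medskip\noindent
\textbf{(ii)} By \eqref{eq:conjugation}, complex conjugation maps the eigenspace of
$\M_0(k)$ to $\omega$ bijectively onto that of $\M_0(-k)$ to $-\omega$.

\medskip\noindent
\textbf{(iii)} Statement (1) and the identity $\mathcal{I}_{\mathrm{gs}}=\{\pm1,\pm2\}$
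are immediate from \eqref{eq:nu} and \eqref{eq:bounds}.

For (2), fix $0<\delta<v_-\nu_3(0)$ and set
\[
 P(k):=1_{(-\delta,\delta)}(\M_0(k)),\qquad P:=P(0),\qquad T(k):=\M_0(k)P(k).
\]
Then $P$ projects onto $K:=\ker\M_0(0)$, and $P(k)-P=\order(|k|)$ in norm. By
\eqref{eq:bounds}, for small $k\ne0$ the selfadjoint operator $T(k)$ has rank $4$,
nonzero eigenvalues $\pm\omega_1(k),\pm\omega_2(k)$, and norm at most $v_+|k|$.
We have $P(k)T(k)=T(k)$, and $P\,\M_0(0)=0$ gives $P\,T(k)=P\,(k\cdot\A)\,P(k)$. Hence
\begin{equation}\label{eq:firstorder}
 T(k)-P\,(k\cdot\A)\,P=\bigl(P(k)-P\bigr)\,T(k)+P\,(k\cdot\A)\,\bigl(P(k)-P\bigr)
 =\order(|k|^2).
\end{equation}

Next we identify $P\,(k\cdot\A)\,P$. By \eqref{eq:R}, $K$ consists of the $\Psi\in\h$
with $\widehat\Psi(\gamma^*)\in\C\gamma^*\oplus\C\gamma^*$ for all $\gamma^*\ne0$. Such a
field lies in $G$ exactly when $\widehat\Psi(0)=0$. So $G$ is closed and of codimension
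$6$ in $K$, and its weighted orthogonal complement $\GS$ in $K$ has dimension $6$. For
$\Phi,\Psi\in K$, Parseval's identity and $\gamma^*\cdot(k\times\gamma^*)=0$ yield
\begin{equation}\label{eq:mean}
 \scp{\Phi}{k\cdot\A\,\Psi}_w=\scp{\Phi}{R(k)\Psi}
 =\scp{\widehat\Phi(0)}{R(k)\widehat\Psi(0)}_{\C^6}.
\end{equation}
This vanishes if $\Phi$ or $\Psi$ lies in $G$. Thus $P\,(k\cdot\A)\,P$ acts as the matrix
$k\cdot A$ on $\GS$ and as $0$ on $\GS^{\perp_w}$.

Let $a_1(\uk)\ge a_2(\uk)\ge\dots$ be the positive eigenvalues of $\uk\cdot A$, followed
by zeros. Applying \eqref{eq:Weyl} to \eqref{eq:firstorder} with $j=1,2,3$ gives,
uniformly in $\uk$,
\[
 \frac{\omega_2(k)}{|k|}=a_1(\uk)+\order(|k|),\qquad
 \frac{\omega_1(k)}{|k|}=a_2(\uk)+\order(|k|),\qquad
 0=a_3(\uk)+\order(|k|).
\]
Let $k\to0$ with $\uk$ fixed. The third relation shows $a_3(\uk)=0$. The second,
together with \eqref{eq:bounds}, shows $a_2(\uk)\ge v_->0$. So there are exactly two
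positive eigenvalues, $c_1=a_2$ and $c_2=a_1$, and the first two relations are the
asserted expansions. \qed

\begin{remark}[Physical states]
The source-free fields at $k$ form the weighted orthogonal complement of the gradient
fields $\bigl((\nabla+\ii k)\varphi^E,(\nabla+\ii k)\varphi^H\bigr)$. For
$k\notin\Gamma^*$ these gradient fields make up $\ker\M_0(k)$, by \eqref{eq:R}. So the
bands with $n\ne0$ are exactly the physical ones, although we never imposed the
constraint.
\end{remark}

\subsection{Comparison to existing literature}

The closest work is \cite[Section~3]{DL14a}. Later accounts such as \cite{Lei18} refer
to it for the band picture, and we know of no other proof of the full statement. It
has three main steps.
\begin{enumerate}[(a)]
\item The fiber is split into source-free and gradient fields. Analytic projections
are built from holomorphic left inverses of the gradient, and are regularized at $k=0$.
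\item Discreteness of the spectrum is deduced from compactness of the restricted
resolvent, using a formula from \cite{SEK05}.
\item The ground state bands are counted by showing that $k\cdot A$ has rank $4$. This
uses rotational covariance, a Gram--Schmidt basis and a determinant.
\end{enumerate}
Here step (a) has no counterpart, and Proposition~\ref{prop:comparison} replaces both
(b) and (c). From \cite{DL14a} we keep the argument for the common domain, the
conjugation argument for (ii), the use of first-order perturbation theory, and the
computation \eqref{eq:mean}. The latter is done there on $\GS$; we use that it holds on
the whole kernel. The symmetry \eqref{eq:chiral} is standard, see \cite{DL14b}.

The variational principle in Proposition~\ref{prop:comparison} is not new. The form
$\|M\Psi\|^2-t\scp{\Psi}{M\Psi}$ underlies the Lehmann--Maehly--Goerisch eigenvalue
bounds \cite{ZM95}, which were applied to Maxwell cavities in \cite{BBB14}. For
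matrices, \eqref{eq:bounds} is Ostrowski's quantitative law of inertia \cite{Ost59}.
Qiu and Wu \cite[Theorem~1.3]{QW25}, extending a formula of Ammann \cite{Amm09}, use
the quotient of the same two forms to show that Dirac eigenvalues are monotone in a
weight. For scalar $\eps$ and $\mu=1$, comparison with the vacuum bands follows from
the usual min-max principle on divergence-free fields, see e.g.\
\cite[Section~S7]{Iti26}. Our point is that the counting version needs no prior
knowledge of the spectrum and tolerates an infinite-dimensional kernel, so that the
whole band picture can be based on it.

Estimates like \eqref{eq:firstorder} are typical of the threshold method of Birman and
Suslina \cite{BS04}. For real weights and constant $\mu$, that method gives power
series for the lowest bands along rays, by way of an auxiliary elliptic operator of
second order \cite{DS20}. Fiberwise homogenization of the first-order system is
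treated in \cite{CW17}. Keeping the gradient fields has also proven useful in the
$K$-theory of photonic crystals \cite{FS26}.

\section{$\M_\lambda^\Zak$ as a $\Psi$DO}\label{sec:PsiDO}

Like \cite[Section~4.3]{DL14a}, we start from the factorization \eqref{eq:factor}. The
argument given there is short once the composition theorem for equivariant
operator-valued symbols \cite[Appendix~B]{Teu03} is granted. That theorem can be
dispensed with, because all symbols involved are affine in $k$.

\subsection{Equivariant symbols and their quantization}

\begin{defn}[Symbol classes]\label{defn:symbols}
The class $S^m_1$ consists of the smooth $f:\R^6\to\mathcal{B}(\dom,\h)$ with
$\|\partial_r^\alpha\partial_k^\beta f(r,k)\|\le C_{\alpha\beta}(1+|k|)^{m-|\beta|}$ for
all $\alpha,\beta$. A family $(f_\lambda)_{0\le\lambda<\lambda_0}$ in $S^1_1$ belongs to
$AS^1_{1,\mathrm{eq}}(\mathcal{B}(\dom,\h))$ if
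\begin{enumerate}[(i)]
\item $f_\lambda(r,k-\gamma^*)=\e^{\ii\gamma^*\cdot\hat y}f_\lambda(r,k)\,
\e^{-\ii\gamma^*\cdot\hat y}$ for all $\gamma^*\in\Gamma^*$, and
\item there are $f_n\in S_1^{1-n}$ such that, for each $N\ge0$, the remainder
$\lambda^{-N}\bigl(f_\lambda-\sum_{n<N}\lambda^nf_n\bigr)$ is bounded in $S_1^{1-N}$
uniformly in $\lambda$.
\end{enumerate}
\end{defn}

The signs in (i) are those dictated by \eqref{eq:Zak}. They agree with
\cite[Section~3.1]{DL14a}; in Definition~4.1 of the arXiv version of that paper they
are interchanged.

Weyl quantization with respect to $\hat r:=\ii\lambda\nabla_k$ and $\hat k$ is given on
Schwartz functions by
\[
 \bigl(\Op(f)F\bigr)(k)=\frac1{(2\pi\lambda)^3}\int_{\R^3}\dd r\int_{\R^3}\dd k'\;
 \e^{-\ii r\cdot(k-k')/\lambda}\,f\bigl(r,\tfrac12(k+k')\bigr)\,F(k').
\]
It is extended to tempered distributions by duality, and then restricted to
equivariant functions. Here $\Leq(\R^3,\h)$ and $\Leq(\R^3,\dom)$ embed continuously
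into $\mathcal{S}'(\R^3,\h)$ and $\mathcal{S}'(\R^3,\dom)$, because
$\e^{\ii\gamma^*\cdot\hat y}$ has norm $1$ on $\h$ and at most $1+|\gamma^*|$ on $\dom$.

We need only two cases. Let $g\in\mathcal{C}^\infty_{\mathrm b}(\R^3,\mathcal{B}(\dom,\h))$
depend on $r$ alone. The formula shows that $\Op(g)$ is the Fourier multiplier
$g(\hat r)$, and that $\Op(k_jg)=\frac12\bigl(\hat k_j\,g(\hat r)+g(\hat r)\,\hat k_j\bigr)$.
Both operators are continuous on $\mathcal{S}$ and on $\mathcal{S}'$. After a Fourier
transform, the Leibniz rule gives
$[g(\hat r),\hat k_j]=\ii\lambda(\partial_jg)(\hat r)$. Therefore
\begin{equation}\label{eq:Leibniz}
 g(\hat r)\,\hat k_j=\Op\bigl(k_j\,g+\tfrac{\ii\lambda}2\,\partial_jg\bigr)
 \qquad\text{on }\mathcal{S}'(\R^3,\dom).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:symbol}}

The multiplier $D(\hat r)$ acts pointwise in $y$, and on a plane wave
$k\mapsto\e^{-\ii k\cdot x}a$ with $a\in\C^6$ it acts as the matrix $D(\lambda x)$. For
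$\Psi\in\mathcal{C}^\infty_{\mathrm c}$, \eqref{eq:Zak} is a finite sum of such waves, so
\[
 \Zak\,D(\lambda\hat x)\,\Psi=D(\hat r)\,\Zak\Psi.
\]
Both sides are continuous from $L^2(\R^3,\C^6)$ to $\mathcal{S}'(\R^3,\h)$, so this holds
for all $\Psi\in L^2$. Now \eqref{eq:factor}, \eqref{eq:fiber} and \eqref{eq:Leibniz}
with $g=D\A_j$ give, on $\Zak\mathfrak{D}=\Leq(\R^3,\dom)$,
\[
 \M_\lambda^\Zak=D(\hat r)\Bigl(\M_0(0)+\sum_{j=1}^3\A_j\,\hat k_j\Bigr)
 =\Op(f_0+\lambda f_1),
\]
where
\[
 f_0(r,k):=D(r)\,\M_0(k),\qquad f_1(r):=\frac\ii2\sum_{j=1}^3\partial_jD(r)\,\A_j.
\]
The matrix $\frac12\partial_jD=\mathrm{diag}(\tau_\eps\partial_j\tau_\eps,
\tau_\mu\partial_j\tau_\mu)$ commutes with $W$, and $\A_j=WR(e_j)$ for the standard basis
$e_j$ of $\R^3$. Hence $f_0+\lambda f_1$ is the symbol \eqref{eq:symbol}.

It remains to check Definition~\ref{defn:symbols}. The function $f_0$ is affine in $k$
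and $f_1$ is independent of $k$, with coefficients in
$\mathcal{C}^\infty_{\mathrm b}(\R^3,\mathcal{B}(\dom,\h))$. So $f_0\in S^1_1$ and
$f_1\in S^0_1$, and (ii) holds with $f_n=0$ for $n\ge2$. Condition (i) holds for $f_0$ by
\eqref{eq:equivariance}. It holds for $f_1$ because $f_1(r)$ is a multiplication
operator in $y$. \qed

\end{document}
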